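\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preprob}{Problem}
\newenvironment{prob}{\begin{preprob}\rm}{\end{preprob}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\quad\ignorespaces}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}
\title{Inverse Images and the Synchronization of\\ Maps of Extreme Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group $G$ of degree $n$ synchronizes a map $f$ if $G$ and $f$
together generate a constant map. Ara\'ujo and Cameron proved that primitive
groups synchronize the maps of kernel type $(k,1,\ldots,1)$, the maps of rank
$n-2$, certain maps of rank $n-3$, and the non-uniform maps of rank $3$ or $4$.

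We deduce all of these results from one double count, which shows that taking
inverse images preserves the family of largest collapsible sets. For large
ranks, the analysis of graphs in earlier proofs is replaced by a pigeonhole
argument that treats all maps of ranks $n-1$, $n-2$ and $n-3$ at once. As a
by-product, primitive groups synchronize every map with exactly two
non-singleton kernel classes.
\end{abstract}

\section{Introduction}

A finite automaton is synchronizing when some word in its transitions is a
constant map. Automata in which all transitions but one are permutations lead
to the following notion. Let $\Omega$ be a set of $n$ points. A permutation
group $G$ on $\Omega$ \emph{synchronizes} a map $f:\Omega\to\Omega$ when there
is a constant map in the semigroup $\langle G,f\rangle$.

Maps act on the right. The \emph{rank} of $f$ is the size of $\Omega f$. The
non-empty inverse images of points are the \emph{kernel classes} of $f$, the
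list of their sizes is its \emph{kernel type}, and $f$ is \emph{uniform} when
these sizes are all equal. A transitive group is \emph{primitive} when it
preserves no equivalence relation other than equality and the universal
relation.

Primitive groups synchronize the maps of rank $n-1$, a result usually
attributed to Rystsov~\cite{rystsov}, and, if $n>2$, those of rank $2$, as
Neumann~\cite{neumann} showed. Ara\'ujo and Cameron \cite[Theorems 2--4]{AC}
extended these facts in three theorems. Our purpose is to give short,
self-contained proofs of all three. The first describes imprimitivity in terms
of synchronization.

\begin{theorem}\label{t:imprim}
Let $G$ be transitive on $\Omega$, and let $k>1$. There is a map of kernel type
$(k,1,\ldots,1)$ not synchronized by $G$ if and only if $G$ has a block of
imprimitivity, other than $\Omega$, with at least $k$ points.
\end{theorem}

The second, which takes most of the work in \cite{AC}, says that a primitive
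group synchronizes every map of rank $n-2$, and every map $f$ of kernel type
$(3,2,1,\ldots,1)$ which is idempotent or has the same rank as $fgf$ for some
$g\in G$. Maps of that kernel type have rank $n-3$, so all these assertions are
contained in the following.

\begin{theorem}\label{t:large}
A primitive group of degree $n$ synchronizes every map of rank $n-1$, $n-2$ or
$n-3$.
\end{theorem}

The third deals with the opposite extreme.

\begin{theorem}\label{t:small}
A primitive group of degree $n>2$ synchronizes
\begin{enumerate}
\item all maps of rank $2$;
\item all non-uniform maps of rank $3$ or $4$.
\end{enumerate}
\end{theorem}

The proofs in \cite{AC} regard $f$ as an endomorphism of a $G$-invariant graph.
For large ranks they list the possible configurations of edges between two
kernel classes, count edges in each case, and use the classical theorem on
primitive groups containing a double transposition. Spiga and Verret~\cite{SV}
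removed the extra hypotheses on type $(3,2,1,\ldots,1)$. They obtained all
types $(p,2,1,\ldots,1)$ from a structure theorem for vertex-primitive digraphs,
appealing to \cite{AC} when $p=2$. Ara\'ujo, Bentz, Cameron, Royle and
Schaefer~\cite{ABCRS} carried the analysis of graphs further, to type
$(p,3,1,\ldots,1)$ and to ranks $n-3$ and $n-4$. Thus the full statement of
Theorem~\ref{t:large} is due to them. They also showed that
Theorem~\ref{t:small}(b) fails for rank $5$. In another direction,
Volkov~\cite{volkov} used the stability relation to treat type $(k,1,\ldots,1)$
and rank $2$ assuming only that the semigroup is primitive. In that generality
the result for rank $n-2$ is false \cite[Example 7]{RS}.

We work instead with the largest sets that $\langle G,f\rangle$ can collapse to
a point. These sets and their behaviour under inverse images come from the work
of Friedman~\cite{friedman} and Kari~\cite{kari} on road colouring. The step
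which appears to be new is to view $B\mapsto Bf^{-1}$ as a map of this finite
family to itself. If $G$ is primitive and does not synchronize $f$, this map is
not surjective; but if $\Omega f$ omits at most three points, it is injective.
The argument has no division into kernel types, and uses nothing about primitive
groups beyond the definition.

The same tools give one more result, which is not needed for the three theorems
above. It extends the cases $q=2,3$ just mentioned.

\begin{theorem}\label{t:two}
A primitive group synchronizes every map of kernel type $(p,q,1,\ldots,1)$ with
$p,q\ge2$.
\end{theorem}

Section~\ref{s:sets} contains the two lemmas on which everything rests.
Theorems~\ref{t:imprim}--\ref{t:two} are proved in
Sections~\ref{s:imprim}--\ref{s:two} respectively, and
Section~\ref{s:problems} raises two problems.

\section{Transformation semigroups and collapsible sets}\label{s:sets}

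From now on $G$ is a transitive group on $\Omega$, the map $f$ is not a
permutation, and $S=\langle G,f\rangle$. For $A\subseteq\Omega$ and $s\in S$,
write $As^{-1}=\{x\in\Omega: xs\in A\}$.

Call a subset of $\Omega$ \emph{collapsible} if some element of $S$ is constant
on it. Let $m$ be the largest size of a collapsible set, and let $\cB$ be the
family of collapsible sets of size $m$. Then $G$ synchronizes $f$ exactly when
$m=n$. The first lemma is the argument of Friedman and Kari in our setting.

\begin{lemma}\label{l:inverse}
If $B\in\cB$ and $s\in S$, then $Bs^{-1}\in\cB$.
\end{lemma}
\begin{pf}
If $t\in S$ is constant on $B$, then $st$ is constant on $Bs^{-1}$. So
$Bs^{-1}$ is collapsible and $|Bs^{-1}|\le m$. Equality is clear for $s\in G$.
Hence $G$ permutes $\cB$, and by transitivity every point lies in the same
number $\lambda$ of members of $\cB$. For any $s\in S$, counting the pairs
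$(x,B)$ with $xs\in B$ gives
\[
\sum_{B\in\cB}|Bs^{-1}|=n\lambda=m|\cB|.
\]
No term on the left exceeds $m$, so all are equal to $m$.
\end{pf}

For $s\in S$, give each point $x$ the \emph{weight} $w_s(x)=|\{x\}s^{-1}|$. By
the lemma,
\begin{equation}\label{e:weight}
\sum_{x\in B}w_s(x)=m\qquad\mbox{for all $B\in\cB$ and $s\in S$.}
\end{equation}
Define two equivalence relations on $\Omega$:
\begin{align*}
x\equiv y&\iff\mbox{$x$ and $y$ lie in the same members of $\cB$;}\\
x\sim y&\iff\mbox{$w_s(x)=w_s(y)$ for all $s\in S$.}
\end{align*}
They take over the role played in \cite{AC} by equality of neighbourhoods.

\begin{lemma}\label{l:relations}
Suppose that $G$ does not synchronize $f$. Then $\equiv$ and $\sim$ are
$G$-invariant, and neither is universal. So, if $G$ is primitive, both are
equality.
\end{lemma}
\begin{pf}
Invariance holds because $G$ permutes $\cB$ and $w_s(xg)=w_{sg^{-1}}(x)$ for
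$g\in G$. The relation $\equiv$ is not universal because $0<m<n$. The relation
$\sim$ is not universal because $w_f$ takes both zero and non-zero values.
\end{pf}

\section{Blocks of imprimitivity}\label{s:imprim}

When $f$ has a single non-singleton kernel class, equation (\ref{e:weight})
produces a block directly.

\begin{pf}[Proof of Theorem \ref{t:imprim}]
Suppose that $f$ has kernel type $(k,1,\ldots,1)$ and is not synchronized by
$G$. The weight $w_f$ is $k$ at one point $z$, is $0$ on a set $M$ of $k-1$
points, and is $1$ elsewhere. For $B\in\cB$ we have $|B|=m$, so
(\ref{e:weight}) becomes
\[
|B\cap M|=(k-1)\,|B\cap\{z\}|.
\]
Thus $B$ contains all or none of the $k$ points of $M\cup\{z\}$. These points
therefore lie in one $\equiv$-class, which is a block other than $\Omega$ by
Lemma~\ref{l:relations}.

For the converse we use the same map as \cite{AC}. Choose $k$ points in a block
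other than $\Omega$, and let $f$ send them all to one of their number and fix
the remaining points. Every element of $\langle G,f\rangle$ then induces a
permutation of the block system, so none is constant.
\end{pf}

\section{Primitive groups and maps of large rank}\label{s:large}

We come to the main argument. It depends only on Section~\ref{s:sets}.

\begin{pf}[Proof of Theorem \ref{t:large}]
Suppose that $G$ is primitive and does not synchronize $f$, where
$1\le|\Omega\setminus\Omega f|\le3$. By Lemma~\ref{l:relations}, both $\equiv$
and $\sim$ are equality. By Lemma~\ref{l:inverse}, $B\mapsto Bf^{-1}$ maps
$\cB$ to itself.

This map is not surjective. Indeed, take distinct points $a,b$ with $af=bf$.
Since $a\not\equiv b$, some member of $\cB$ contains exactly one of them, and
such a set is not an inverse image under $f$.

As $\cB$ is finite, there are therefore distinct $B,B'\in\cB$ with
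$Bf^{-1}=B'f^{-1}$. These sets agree on $\Omega f$, so their symmetric
difference has at most three points. They have the same size, so
$B\setminus B'=\{u\}$ and $B'\setminus B=\{v\}$ for some points $u\ne v$.
Subtracting the equations (\ref{e:weight}) for $B$ and $B'$ gives
$w_s(u)=w_s(v)$ for every $s\in S$. Thus $u\sim v$, a contradiction.
\end{pf}

\section{Proof of Theorem \ref{t:small}}\label{s:small}

Let $r$ be the least rank of an element of $S$, and let $\cC$ be the family of
images of the elements of rank $r$. The next lemma is known
\cite{friedman,kari,neumann}; it follows quickly from Lemma~\ref{l:inverse}.

\begin{lemma}\label{l:minimal}
If $t\in S$ has rank $r$, then each member of $\cB$ meets $\Omega t$ in exactly
one point, and each kernel class of $t$ belongs to $\cB$. In particular, $t$ is
uniform.
\end{lemma}
\begin{pf}
A set $B\in\cB$ meets $\Omega t$, since $|Bt^{-1}|=m>0$. If it contained two
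points of $\Omega t$, then, for $s\in S$ constant on $B$, the rank of $ts$
would be less than $r$. Now, given $y\in\Omega t$, use transitivity to choose
$B\in\cB$ containing $y$. Then $\{y\}t^{-1}=Bt^{-1}\in\cB$.
\end{pf}

Part (a) below corresponds to the exclusion in \cite{AC} of a complete graph on
$r+1$ vertices with one edge deleted, and part (b) is also a result of that
paper. Here both come from the relation $\equiv$.

\begin{lemma}\label{l:gap}
Suppose that $G$ is primitive and $r>1$. Then
\begin{enumerate}
\item no two members of $\cC$ have exactly $r-1$ points in common;
\item no element of $S$ has rank $r+1$.
\end{enumerate}
\end{lemma}
\begin{pf}
From a counterexample to either part we find distinct points $u\equiv v$,
contrary to Lemma~\ref{l:relations}.

(a) Let the two members be $D\cup\{u\}$ and $D\cup\{v\}$, where $|D|=r-1$. By
Lemma~\ref{l:minimal}, a member of $\cB$ contains neither of $u,v$ if it meets
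$D$, and contains both otherwise.

(b) Let $h\in S$ have rank $r+1$, so that $w_h$ is positive at exactly $r+1$
points. By Lemma~\ref{l:minimal}, $\Omega$ is partitioned into $r$ members of
$\cB$, and by (\ref{e:weight}) each has total weight $m$ under $w_h$. So one
part contains two points $u,v$ of positive weight, and every other part
contains just one. Hence $w_h(u)$ and $w_h(v)$ lie strictly between $0$ and
$m$, while all other weights are $0$ or $m$. A set containing exactly one of
$u,v$ cannot then have total weight $m$, so is not in $\cB$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:small}]
Let $G$ be primitive of degree $n>2$, and suppose that it does not synchronize
$f$, so that $r>1$. If $r=2$, then a pair $C\in\cC$ is not a block, so
$|C\cap Cg|=1$ for some $g\in G$. Since $Cg\in\cC$, this contradicts
Lemma~\ref{l:gap}(a). (The same choice of overlapping pairs is made in
\cite{volkov}.) Hence $r\ge3$, which proves (a).

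If $f$ is also non-uniform, its rank is not $r$, by Lemma~\ref{l:minimal}, and
not $r+1$, by Lemma~\ref{l:gap}(b). Its rank is therefore at least $5$, which
proves (b).
\end{pf}

\section{Proof of Theorem \ref{t:two}}\label{s:two}

For maps with one non-singleton kernel class, Ara\'ujo and Cameron observed that
the neighbourhood of a point of that class is mapped injectively, and hence
bijectively, to another neighbourhood. With members of $\cC$ in place of edges,
their idea handles two classes.

\begin{pf}
Suppose that $G$ is primitive and does not synchronize $f$, whose non-singleton
kernel classes are $P$ and $Q$, with images $x$ and $y$ respectively. By the
minimality of $r$, every element of $S$ maps each member of $\cC$ bijectively
to a member of $\cC$. In particular $G$ permutes $\cC$, so the families
$\cC_a=\{C\in\cC:a\in C\}$, for $a\in\Omega$, all have the same size.

If $C,C'\in\cC$ and $Cf=C'f$, then $C$ and $C'$ meet the same kernel classes of
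$f$, each in one point, and so agree outside $P\cup Q$. Lemma~\ref{l:gap}(a)
now gives:
\begin{itemize}
\item[$(*)$] distinct members of $\cC$ with the same image under $f$ differ
both in $P$ and in $Q$.
\end{itemize}
Hence, for each $a\in P$, the map $C\mapsto Cf$ from $\cC_a$ to $\cC_x$ is
injective, and so bijective.

Take distinct $a,a'\in P$. Any $D\in\cC_x$ can thus be written as $Cf=C'f$ with
$C\in\cC_a$ and $C'\in\cC_{a'}$. These sets are distinct, as each has only one
point in $P$. By $(*)$ they meet $Q$, so $y\in D$. Therefore
$\cC_x\subseteq\cC_y$, and comparing sizes gives $\cC_x=\cC_y$. The
$G$-invariant equivalence relation $\{(u,v):\cC_u=\cC_v\}$ is then not
equality. Nor is it universal, since $0<r<n$. This contradicts primitivity.
\end{pf}

\section{Problems}\label{s:problems}

A familiar example \cite{neumann,AC} marks the limits of these arguments. Let
the primitive group $S_3\wr S_2$ act on the $3\times3$ grid, and let
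$(i,j)f=(i,i)$. Two points sharing neither a row nor a column are sent by every
element of $S$ to two such points, so $\cB$ consists of the rows and the
columns. A row and a column have symmetric difference of size $4$. Thus the last
step in Section~\ref{s:large} does not extend as it stands to rank $n-4$.

\begin{prob}
Find a proof along these lines of the theorem of \cite{ABCRS} that primitive
groups synchronize all maps of rank $n-4$.
\end{prob}

The map in the example has kernel type $(3,3,3)$, so Theorem~\ref{t:two} fails
for three non-singleton classes. However, this map has no singleton class.

\begin{prob}
Does a primitive group synchronize every map having exactly three non-singleton
kernel classes and at least one singleton class?
\end{prob}

\begin{thebibliography}{9}

\bibitem{ABCRS}
J. Ara\'ujo, W. Bentz, P. J. Cameron, G. Royle and A. Schaefer,
Primitive groups, graph endomorphisms and synchronization.
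\textit{Proc. London Math. Soc.} (3) \textbf{113} (2016), 829--867.

\bibitem{AC}
J. Ara\'ujo and P. J. Cameron,
Primitive groups synchronize non-uniform maps of extreme ranks.
\textit{J. Combin. Theory Ser. B} \textbf{106} (2014), 98--114;
arXiv:1306.4827.

\bibitem{friedman}
J. Friedman, On the road coloring problem.
\textit{Proc. Amer. Math. Soc.} \textbf{110} (1990), 1133--1135.

\bibitem{kari}
J. Kari, Synchronizing finite automata on Eulerian digraphs.
\textit{Theoret. Comput. Sci.} \textbf{295} (2003), 223--232.

\bibitem{neumann}
P. M. Neumann, Primitive permutation groups and their section-regular
partitions. \textit{Michigan Math. J.} \textbf{58} (2009), 309--322.

\bibitem{rystsov}
I. Rystsov, Quasioptimal bound for the length of reset words for regular
automata. \textit{Acta Cybernet.} \textbf{12} (1995), 145--152.

\bibitem{RS}
I. Rystsov and M. Szyku{\l}a, Primitive automata that are synchronizing.
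arXiv:2307.01302.

\bibitem{SV}
P. Spiga and G. Verret, Vertex-primitive digraphs having vertices with almost
equal neighbourhoods. arXiv:1501.05046.

\bibitem{volkov}
M. V. Volkov, Synchronization of primitive automata. arXiv:2306.13317.

\end{thebibliography}
\end{document}
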